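\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Drawer}{\textsc{Drawer}\xspace}
\newcommand{\Painter}{\textsc{Painter}\xspace}
\newcommand{\FF}{\textsc{FirstFit}\xspace}
\newcommand{\OCN}{\textsc{Online Chromatic Number}\xspace}
\newcommand{\boldsection}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof that Online Chromatic Number\\ is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The online chromatic number of a graph $G$ measures how many colors an online
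algorithm needs when it knows $G$ but is not told which vertex of $G$ it is
currently coloring. B\"ohm and Vesel\'y showed that deciding whether this number
is at most a given integer is PSPACE-complete. We give a short, self-contained
proof of their theorem. Hardness is easy when vertices arrive with labels, and we
remove all labels in a single step, with a quadratic increase in the number of
vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A coloring of a graph is proper if the two ends of every edge have different
colors. In online coloring, the vertices of a simple graph $G$ are revealed one at
a time, each with its edges to the earlier vertices. A deterministic algorithm has
to give each vertex a permanent color on arrival and keep the coloring proper. The
algorithm knows $G$ up to isomorphism, but it is not told where the revealed
vertices lie in $G$.

\begin{definition}
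The \emph{online chromatic number} $\chi^O(G)$ is the least $k$ for which some such
algorithm uses at most $k$ colors on every arrival order. The problem \OCN asks,
given a simple graph $G$ and an integer $k$, whether $\chi^O(G)\le k$.
\end{definition}

The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[B\"ohm and Vesel\'y~\cite{BV}]\label{thm:main}
\OCN is PSPACE-complete.
\end{theorem}

We use the customary language of games: \Drawer sends the vertices and \Painter
colors them. A deterministic \Painter acts identically on two orders for as long as
they look the same. Hence \Drawer may settle the identity of a vertex after seeing
its color, as long as the choice agrees with everything revealed so far.

\boldsection{Example.}
Take three vertices $a,b,c$ with the single edge $bc$. Once they are colored, at
least one of $b$ and $c$ differs in color from $a$. Exchanging $b$ and $c$ is an
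automorphism, so \Drawer may declare this vertex to be $b$. Thus \Drawer can force
different colors on the nonadjacent vertices $a$ and $b$. This graph is the
\emph{node} of~\cite{BV}, and we use it in Section~\ref{sec:remove}.

\boldsection{History.}
The online chromatic number goes back to Gy\'arf\'as and Lehel~\cite{GL}, and
Halld\'orsson~\cite{Hal} studied the competitive ratio of coloring a known graph.
Kudahl~\cite{Kud} proved PSPACE-completeness for the variant in which part of the
graph is colored before the game starts, and he conjectured Theorem~\ref{thm:main}.

The proof of B\"ohm and Vesel\'y~\cite{BV}, the only earlier one we know of, has
three stages. It encodes a formula using a large precolored clique, reduces the
precolored part to logarithmic size, and then eliminates the precolored vertices
one by one. Each elimination adds three large cliques, which \Painter must locate
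approximately while repairing the effects of earlier greedy moves. It also needs a
hypothesis on the form of \Painter's strategy, which has to be verified again after
every iteration.

\boldsection{Related work.}
Fuchs, Gr\"une and Jan{\ss}en~\cite{FGJ} proved PSPACE-completeness of similar games
for vertex cover, independent set and dominating set, using gadgets that identify a
vertex by its degree. In their model a vertex arrives with its entire neighborhood.
Here only the earlier neighbors are visible, so \Drawer can hold such a gadget back.

\boldsection{Proof outline.}
Membership in PSPACE is routine~\cite{Kud}. The game has $|V(G)|$ rounds. A move of
\Painter is one of at most $|V(G)|$ colors. A move of \Drawer is the set of earlier
neighbors of the new vertex, and it is legal if the revealed graph remains
isomorphic to an induced subgraph of $G$. Moves can be enumerated and checked by
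brute force in polynomial space, so a depth-first search of the game tree finds the
winner in polynomial space.

For hardness we pass through a game in which \Painter has more information.

\begin{definition}
A \emph{labeled graph} is a graph $G$ with a map
$\lambda\colon V(G)\to\{1,\dots,|V(G)|\}$, not necessarily injective. We define
$\chi^O(G,\lambda)$ like $\chi^O(G)$, except that \Painter knows $(G,\lambda)$ and
is told the label of each vertex when it arrives.
\end{definition}

Section~\ref{sec:labels} encodes a quantified formula as a labeled graph.
Section~\ref{sec:remove} turns an arbitrary labeled graph into an equivalent
unlabeled one. This step is applied only once, and it treats the labeled strategy
as a black box. No vertex is ever precolored.

Several ingredients are borrowed. Using literals as colors is the standard way to
reduce satisfiability to list coloring; see, e.g.,~\cite{JS}. Restricting colors by
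a clique, and modeling a universal variable by two vertices that only later
vertices can tell apart, follows~\cite{Kud,BV}. Kudahl~\cite{Kud} identifies
vertices by counting their neighbors in a precolored set. From~\cite{BV} we take
the nodes, the simulation of a strategy on a virtual graph, and the principle that
a node either helps to identify a vertex or saves a color. What we add is a way to
let \Painter simply \emph{guess} the labels: if even one guess is wrong, then so
many colors are saved that the simulation no longer matters.

Finally, recall that \FF gives each incoming vertex the least positive integer that
is not the color of an earlier neighbor. We need just one of its properties.

\begin{observation}\label{obs:ff}
In a coloring produced by \FF, any two color classes are joined by an edge.
\end{observation}

Indeed, a vertex with the larger of the two colors has a neighbor with the smaller.

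\section{Construction with labels}\label{sec:labels}

We reduce from the problem of deciding whether a formula
\[
  \phi \;=\; Q_1x_1\,\dots\,Q_nx_n:\ C_1\wedge\dots\wedge C_m
\]
is true, where $Q_i\in\{\forall,\exists\}$ and each clause $C_j$ is a disjunction of
literals. This problem is PSPACE-complete~\cite{SM}. Think of the variables as
receiving values in the order $x_1,\dots,x_n$. If $\phi$ is true, there is a
\emph{satisfying strategy}, which chooses each existential value from the earlier
values so that all clauses end up true. Otherwise there is a \emph{falsifying
strategy}, which chooses the universal values in the same manner so that some
clause ends up false.

\Painter will have $2n$ colors, which we name by the $2n$ literals. The labeled
graph $(G_\phi,\lambda)$ is built as follows.
\begin{enumerate}
\item Each variable $x_i$ has a vertex $v_i$ with label $i$ and with the
\emph{list} $\{x_i,\neg x_i\}$. If $x_i$ is universal, it also has a vertex $v_i'$
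with the same label and list.
\item Each clause $C_j$ has a vertex $u_j$ with label $n+j$, whose list consists of
the literals of $C_j$.
\item Each $v_i$ is joined to every other vertex from items 1 and 2 whose label is
at least $i$. There are no further edges among these vertices.
\item We add a clique $K$ with one vertex for each literal, and give its vertices
the distinct labels $n+m+1,\dots,3n+m$. The vertex of a literal $\ell$ is joined to
exactly those vertices outside $K$ whose list does not contain $\ell$.
\end{enumerate}
The graph has at most $4n+m$ vertices. We read the color of $v_i$ as the literal of
$x_i$ that is \emph{false}.

\begin{lemma}\label{l:false}
If $\phi$ is false, then $\chi^O(G_\phi,\lambda)>2n$.
\end{lemma}

\begin{proof}
Suppose that \Painter uses only $2n$ colors. \Drawer sends $K$ first, and we name
each color by the literal of its vertex in $K$. Every later vertex must now get a
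color from its list.

For $i=1,\dots,n$, \Drawer sends the vertices with label $i$. If $x_i$ is
existential, the color of $v_i$ defines its value. If $x_i$ is universal, the
adjacent vertices $v_i$ and $v_i'$ get the colors $x_i$ and $\neg x_i$ in some
order. They have the same label and the same neighbors among the vertices sent
before them. So \Drawer may decide afterwards which of them is $v_i$, and in this
way gives $x_i$ the value required by the falsifying strategy.

In the end some clause $C_j$ is false. Each color in the list of $u_j$ then appears
on some $v_i$, and all of $v_1,\dots,v_n$ are adjacent to $u_j$. Hence \Painter
cannot color $u_j$.
\end{proof}

\begin{lemma}\label{l:true}
If $\phi$ is true, then $\chi^O(G_\phi,\lambda)\le 2n$.
\end{lemma}

\begin{proof}
\Painter assigns values to $x_1,\dots,x_n$ in this order during the game, and takes
the existential values from the satisfying strategy. The \emph{intended color} of a
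vertex of $K$ is its literal. Once $x_i$ has a value, the intended color of $v_i$ is
the false literal of $x_i$ and that of $v_i'$ is the true one. Once all variables
have values, the intended color of $u_j$ is the first true literal of $C_j$. These
colors respect the lists, and outside $K$ the intended color of $v_i$ occurs only on
$v_i$. Every edge outside $K$ contains some $v_i$, so the intended coloring is
proper. We show that \Painter can produce it.

Let $h$ be the largest label of a revealed vertex outside $K$, counting the incoming
vertex, and let $h=0$ if there is none. If $h$ is the index of a universal variable,
call $v_h$ and $v_h'$ \emph{pending}. \Painter can identify every revealed vertex
that is not pending. The label suffices for this except for a pair $v_i,v_i'$ with
$i<h$, and a revealed vertex with label $h$ is adjacent to $v_i$ but not to $v_i'$.

In each round \Painter first extends the assignment to all $x_i$ with $i<h$, and
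also to $x_h$ if $h$ is the index of an existential variable. When a universal
variable $x_i$ gets its value, one or both of $v_i,v_i'$ may already have been
colored while pending. \Painter can now identify them, and picks the value that
makes their colors the intended ones. If neither is colored, the value is arbitrary.

Then \Painter colors the incoming vertex. If it is pending, it gets a color from its
list that is not used on the other pending vertex; this guarantees that the value
required in the previous paragraph exists. Otherwise the vertex is identified and
its intended color is defined, and \Painter uses that color. At the end nothing is
pending, so every vertex has its intended color.
\end{proof}

\section{Removing labels}\label{sec:remove}

\begin{lemma}\label{l:remove}
Given a labeled graph $(G,\lambda)$ with $N\ge1$ vertices and an integer $k\ge0$, we
can construct in polynomial time a graph $G'$ with $O(N^2)$ vertices and an integer
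$k'$ such that $\chi^O(G')\le k'$ if and only if $\chi^O(G,\lambda)\le k$.
\end{lemma}

\boldsection{Construction of $G'$.}
First add to $G$ a clique $D$ of $N$ new vertices, each with label $N+1$ and each
adjacent to all of $G$. We call the resulting labeled graph $(H,\lambda)$ the
\emph{core}. It has $2N$ vertices, and
\begin{equation}\label{eq:core}
  \chi^O(H,\lambda)=\chi^O(G,\lambda)+N,
\end{equation}
because \Painter can reserve $N$ colors for the label $N+1$, and \Drawer can send
$D$ first. Put
\[
  s=2N+1,\qquad t=2s(N+1),\qquad k'=2t+N+k.
\]
The graph $G'$ consists of the core, with its labels erased, and of $t$ nodes
$\{a_j,b_j,c_j\}$, $1\le j\le t$. The \emph{tags} of a core vertex $v$ are the
vertices $c_j$ with $j\le 2s\lambda(v)$.

Since $G'$ is dense, we describe its nonedges. Call two distinct nonadjacent
vertices \emph{friends}, so that only friends can share a color. The pairs of
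friends in $G'$ are exactly
\begin{itemize}
\item the nonadjacent pairs of $H$,
\item the pairs $a_jb_j$ and $a_jc_j$ for $1\le j\le t$, and
\item the pairs formed by a core vertex and one of its tags.
\end{itemize}
In particular, a node vertex has at most $2N+1=s$ friends, and the friends of a
vertex of $D$ are precisely $c_1,\dots,c_t$.

\boldsection{Intuition.}
If a core vertex arrives after nearly all its tags, \Painter can read its label from
the number of its revealed friends. If it arrives much earlier, it eventually has
too many friends to be a node vertex, and this exposes its last tags. \Painter keeps
each exposed $c_j$ out of the color class of $a_j$, which leaves it free to share a
color with a vertex of $D$. This saves the $N$ colors of $D$, enough to give every
vertex of $G$ a color of its own.

\begin{proof}[Proof of Lemma~\ref{l:remove}]
Suppose first that \Painter has a strategy for $G'$ with $k'$ colors. Let \Drawer
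begin by sending all the nodes. For each $j$, exchanging $b_j$ and $c_j$ is an
automorphism of the revealed graph. As in the example of Section~\ref{sec:intro},
\Drawer can therefore name these two vertices so that $a_j$ and $b_j$ have different
colors. Vertices of different nodes are adjacent, so $a_1,b_1,\dots,a_t,b_t$ have
$2t$ distinct colors. They are adjacent to the whole core, which leaves at most
$N+k$ colors for it.

The edges between a core vertex and the nodes depend only on its label. Hence we can
color $(H,\lambda)$ online by supplying each incoming vertex with these edges,
passing it to the strategy for $G'$, and copying the answer. This gives
$\chi^O(H,\lambda)\le N+k$, and so $\chi^O(G,\lambda)\le k$ by~\eqref{eq:core}.

\medskip
Conversely, suppose that $\chi^O(G,\lambda)\le k$. By~\eqref{eq:core} there is a
strategy $\sigma$ that colors $(H,\lambda)$ with at most $N+k$ colors. We let
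$\sigma$ answer with color $1$ on any input that cannot arise from $(H,\lambda)$.

At any moment of the game on $G'$, a revealed vertex is \emph{heavy} if more than $s$
of its friends are revealed, and \emph{light} otherwise. The incoming vertex counts
as revealed. Note that node vertices are always light. \Painter draws some
\emph{extra edges} between friends and runs \FF on the enlarged graph.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\small
\textbf{Algorithm \textsc{GuessLabels}:} When a vertex $u$ arrives:
\begin{enumerate}
\item If $u$ is heavy and has $f$ revealed friends, guess that its label is the
integer nearest to $f/(2s)$, rounding ties up. Send $u$ to $\sigma$ with this label
and with its edges in $G'$ to the vertices sent to $\sigma$ before. Call the answer
the \emph{virtual color} of $u$.
\item For each revealed friend $w$ of $u$, draw the extra edge $uw$ if
\begin{enumerate}
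\item[(a)] both $u$ and $w$ have virtual colors and these are different, or
\item[(b)] both $u$ and $w$ are now light and at least one of them has a heavy
friend.
\end{enumerate}
\item Color $u$ by \FF with respect to the edges of $G'$ and the extra edges.
\end{enumerate}}}
\medskip

The algorithm uses only revealed information, and it colors $G'$ properly. Each pair
of friends is examined exactly once, when the later of the two arrives. Only
vertices that are heavy on arrival get a virtual color.

Fix an arrival order and consider the final color classes. By
Observation~\ref{obs:ff}, any two of them are joined by an edge of $G'$ or by an
extra edge. We count them in two claims.

\begin{claim}\label{c:nodes}
At most $2t$ color classes contain a node vertex.
\end{claim}

\begin{proof}
Suppose that $a_j,b_j,c_j$ have three different colors. All friends of $a_j$ and of
$b_j$ lie in this node, so $\{a_j\}$ and $\{b_j\}$ are color classes. But $a_j$ and
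$b_j$ are friends, and neither of them ever has a virtual color or a heavy friend.
Thus no edge of either kind joins the two classes, a contradiction. Hence each node
meets at most two classes.
\end{proof}

\begin{claim}\label{c:core}
At most $N+k$ color classes are contained in the core.
\end{claim}

\begin{proof}
\emph{Case 1: every core vertex is followed by fewer than $s$ of its tags.}
A core vertex $v$ has $2s\lambda(v)$ tags and fewer than $s$ other friends. So the
number $f$ of its revealed friends on arrival satisfies
\[
  s\;\le\;2s\lambda(v)-s\;<\;f\;<\;2s\lambda(v)+s .
\]
Thus $v$ is heavy on arrival and its label is guessed correctly. It follows that
$\sigma$ receives exactly $(H,\lambda)$, and the virtual colors form a proper
coloring of $H$ with at most $N+k$ colors.

By rule (a), all vertices of a class contained in the core have the same virtual
color. Two core vertices with the same virtual color are friends, and neither rule
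draws an edge between them, as they are heavy. By Observation~\ref{obs:ff},
different classes contained in the core therefore have different virtual colors, so
there are at most $N+k$ such classes.

\smallskip
\emph{Case 2: some core vertex $v$ is followed by at least $s$ of its tags.}
Consider the last $s$ tags of $v$ to arrive. They form a clique and the core has
only $s-1$ vertices, so one of them, say $c_j$, shares its color with no core
vertex. When $c_j$ arrives, $v$ is already revealed, and so are at least
$2s\lambda(v)-(s-1)>s$ of its tags. These tags are friends of $v$ and of every vertex
of $D$. Hence, from the arrival of $c_j$ onward, $v$ and all revealed vertices of $D$
are heavy.

When the pair $a_jc_j$ is examined, $c_j$ has the heavy friend $v$, so rule (b) draws
this edge. All other friends of $c_j$ lie in the core, and therefore $\{c_j\}$ is a
color class.

Now let $d\in D$. It is a friend of $c_j$. When the pair $c_jd$ is examined, $d$ is
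heavy and $c_j$ has no virtual color, so no extra edge is drawn. By
Observation~\ref{obs:ff}, $\{d\}$ is not a color class. As $d$ has no friend in the
core, its class contains a node vertex. Consequently every class contained in the
core is a subset of $V(G)$, and there are at most $N$ such classes.
\end{proof}

By Claims~\ref{c:nodes} and~\ref{c:core}, \Painter uses at most $2t+N+k=k'$ colors.
Finally, $G'$ has $2N+3t=O(N^2)$ vertices and is clearly computable in polynomial
time.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in PSPACE was shown in Section~\ref{sec:intro}. Let $\phi$ be a formula
with $n$ variables and $m$ clauses. By Lemmas~\ref{l:false} and~\ref{l:true}, $\phi$
is true if and only if $\chi^O(G_\phi,\lambda)\le 2n$. Applying Lemma~\ref{l:remove}
with $k=2n$, we obtain in polynomial time a simple graph $G'$ with $O((n+m)^2)$
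vertices and an integer $k'$ such that $\phi$ is true if and only if
$\chi^O(G')\le k'$. Hence \OCN is PSPACE-hard.
\end{proof}

\end{document}
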